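\documentclass[12pt,a4paper]{article}
\usepackage[nottoc,numbib]{tocbibind}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\tp}{\mathrm{top}}

\title{Highest weights for Yangians in complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

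\begin{abstract}
We give a short proof of Kalinov's theorem that irreducible finite-length representations of the Yangians $Y(\fsl_t)$ and $Y(\fgl_t)$ in the Deligne category $\Rep(GL_t)$, $t\notin\Z$, are classified by Drinfeld polynomials. We obtain a triangular decomposition by restricting to $\Rep(GL_{t-2n})$, and then argue with highest vectors. The proof takes place over $\C$, treats all $t$ alike, and uses no ultraproducts.
\end{abstract}

\tableofcontents

\section*{Introduction}

The category $\Rep(GL_t)$ of Deligne and Milne (\cite{DM}, \cite{De}) makes sense of representations of $GL_n$ when $n$ is replaced by a complex number $t$. Etingof defined Yangians in this category and asked for their irreducible representations of finite length (Problem 7.2 in \cite{Et}). In integer rank the corresponding question had been answered by Tarasov \cite{Ta} for $\fgl_2$ and by Drinfeld \cite{Dr} in general; our reference for this theory is \cite{Mo}.

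Kalinov \cite{Ka} solved the problem for $Y(\fsl_t)$ and $Y(\fgl_t)$ with $t\notin\Z$. The irreducible representations of $Y(\fsl_t)$ correspond to pairs of sequences of monic polynomials, almost all equal to $1$. The obstacle is that $\fgl_t$ has no triangular decomposition inside $\Rep(GL_t)$. Kalinov goes around it by realizing the category in an ultraproduct, as in \cite{De} and \cite{Ha}. For algebraic $t$ the factors have positive characteristic. He therefore needs the linkage principle, a modular version of the Tarasov--Drinfeld theory, results of \cite{BT} on the center of the modular Yangian, and estimates comparing the rank with the characteristic. Kannan and Kanungo \cite{KK} have since applied the same method to twisted Yangians. We know of no earlier proof that avoids it.

In this paper we prove the same theorem directly. We split the fundamental object as $\C^n\oplus W\oplus\C^n$, where $\dim W=t-2n$. For large $n$ the top weight space of a given module does not involve $W$. It is thus an ordinary vector space, and the usual highest weight argument applies to it. The one new issue is to carry the conclusion back to $\Rep(GL_t)$, and this is done by labelling the strands of a diagram (Lemma \ref{detect}). Besides the basic structure of $\Rep(GL_t)$, we quote a single theorem, the necessity of the Drinfeld condition for $Y(\fgl_2)$ over $\C$. No result of \cite{Ka} is used.

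Several ingredients are borrowed. Restriction functors and parabolic category $\mathcal O$ in complex rank appear in \cite{Et}, and Utiralova \cite{Ut} observed that the restriction of a complex rank Yangian contains an integer rank one. Lemma \ref{detect} plays the role of the connectedness of $GL_t$ (Section 2.9 of \cite{Et}), and its proof adapts the classical proof that diagrams are linearly independent in large rank. The reordering of generators and the construction of modules from tensor products follow Chapter 3 of \cite{Mo}. To pass between $\fgl_t$ and $\fsl_t$ we follow Section 1.8 of \cite{Mo}, with the quantum contraction of \cite{MNO} in place of the quantum determinant.

Section 1 recalls the category $\Rep(GL_t)$ and proves two lemmas about restriction. Section 2 collects the little we need from integer rank. In Section 3 we compare $Y(\fsl_t)$ with $Y(\fgl_t)$, define highest weights, and prove the classification (Theorem \ref{main} and Corollary \ref{maingl}).

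\section{Deligne category $\Rep(GL_t)$}

\subsection{Basic properties of $\Rep(GL_t)$.}

Throughout, $t\in\C\setminus\Z$. The category $\Rep(GL_t)$ is generated under direct sums and summands by tensor words in the letters $V$ and $V^*$. The morphisms between two words have a basis of \emph{diagrams}. A diagram is a perfect matching of the letters of the source and the target, in which each strand joins either equal letters of the two words or different letters of one word. In a composition, a closed loop counts as $t$.

We write $V^{r,s}=V^{\otimes r}\otimes V^{*\otimes s}$, denote the unit object by $\one$, and identify vector spaces with sums of copies of $\one$. A bipartition $\lambda=(\lambda^\bullet,\lambda^\circ)$ is a pair of partitions, and $|\lambda|=|\lambda^\bullet|+|\lambda^\circ|$. Schur functors are denoted by $S^\alpha$.

\begin{prop}[Section 10 of \cite{De}; see also \cite{CW} and Section 2.5 of \cite{Et}]\label{deligne}
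\textbf{a)} $\Rep(GL_t)$ is semisimple. Its simple objects $V(\lambda)$ are indexed by bipartitions.

\textbf{b)} $S^{\lambda^\bullet}V\otimes S^{\lambda^\circ}V^*$ is the direct sum of $V(\lambda)$ and of objects $V(\nu)$ with $|\nu|<|\lambda|$. In particular $V(\lambda)$ occurs in $V^{|\lambda^\bullet|,|\lambda^\circ|}$ and in no shorter word.

\textbf{c)} An object of dimension $t$ in a $\C$-linear rigid symmetric tensor category is the image of $V$ under a symmetric tensor functor from $\Rep(GL_t)$, unique up to isomorphism.
\end{prop}

Let $\sigma\in\End(V\otimes V)$ be the flip. We record the standard action of $\fgl_t=V\otimes V^*$ on an object $M$ as an operator $\Omega_M\in\End(V\otimes M)$. It is natural in $M$, and
\[
\Omega_V=\sigma,\qquad \Omega_{M\otimes M'}=\Omega_M+\Omega_{M'} .
\]
We write $\tr$ for the partial trace over the factor $V$. Then $\tr\Omega_M\in\End(M)$ is natural in $M$ and equals $r-s$ on $V^{r,s}$.

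\subsection{Restriction and weights.}

Fix $n\ge0$ and let $\Gamma=\Z^n\oplus\Z^n$. The \emph{height} of an element of $\Gamma$ is the sum of its coordinates. Order $\Gamma$ first by height and then lexicographically. This total order is compatible with addition. Bipartitions of size at most $n$ are elements of $\Gamma$, and the resulting order on bipartitions does not depend on $n$.

We use the ordered set of indices
\[
1<\dots<n<m<\bar n<\dots<\bar 1,
\]
and call all of them \emph{outer} except the middle symbol $m$. For $1\le i\le n$ put $\varepsilon_i=(e_i,0)$ and $\varepsilon_{\bar i}=(0,-e_i)$, where the $e_i$ form the standard basis of $\Z^n$. Put $\varepsilon_m=0$. For any two indices, $i<j$ implies $\varepsilon_i>\varepsilon_j$.

\begin{defn}
$\Res=\Res_n$ is the symmetric tensor functor from $\Rep(GL_t)$ to $\Gamma$-graded objects of $\Rep(GL_{t-2n})$ with $\Res V=\bigoplus_i V_i$. Here $V_i$ has degree $\varepsilon_i$, it is $\one$ for outer $i$, and $V_m$ is the fundamental object of $\Rep(GL_{t-2n})$. We call degrees \emph{weights} and write $M_\gamma$ for the part of $\Res M$ of weight $\gamma$.
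\end{defn}

Both categories are semisimple, so $\Res$ is exact. Put
\[
A=V_1\oplus\dots\oplus V_n,\qquad B=V_{\bar n}\oplus\dots\oplus V_{\bar1},\qquad \fl=\fgl(A)\oplus\fgl(B).
\]
For outer $i,j$, the block of $\Omega_M$ from $V_i$ to $V_j$ is the usual action of the matrix unit $E_{ij}$ on $\Res M$. In particular $\fl$ acts on $\Res M$, naturally in $M$ and preserving heights.

\begin{lemma}\label{top}
Let $n\ge|\lambda|$. The weights of $\Res V(\lambda)$ have height at most $|\lambda|$. The part $V(\lambda)^{\tp}$ of height $|\lambda|$ is the irreducible $\fl$-module $S^{\lambda^\bullet}A\otimes S^{\lambda^\circ}B^*$. Consequently $\lambda$ is the largest weight of $\Res V(\lambda)$, and $V(\lambda)_\lambda\simeq\one$.
\end{lemma}

\begin{proof}
In $\Res V$ and $\Res V^*$ the largest height is $1$, attained on $A$ and $B^*$ respectively. So $S^{\lambda^\bullet}V\otimes S^{\lambda^\circ}V^*$ has heights at most $|\lambda|$, and its part of height $|\lambda|$ is $S^{\lambda^\bullet}A\otimes S^{\lambda^\circ}B^*$. Its summands other than $V(\lambda)$ occur in shorter words, so they do not reach this height.
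\end{proof}

The \emph{top type} of a nonzero object $M$ is the largest bipartition $\mu$ such that $V(\mu)$ occurs in $M$. For $n\ge|\mu|$ the lemma shows that $\mu$ is the largest weight of $\Res M$ and that
\begin{equation}\label{topspace}
M_\mu\simeq\Hom(V(\mu),M).
\end{equation}

The next lemma will bring us back from $\Rep(GL_{t-2n})$ to $\Rep(GL_t)$.

\begin{lemma}\label{detect}
Let $Z=(V\otimes V^*)^{\otimes k}$, let $\phi:Z\otimes V(\mu)\to V(\mu)$ be a morphism, and let $n\ge|\mu|+k$. If the component $\Res Z\otimes V(\mu)^{\tp}\to V(\mu)^{\tp}$ of $\Res\phi$ is zero, then $\phi=0$.
\end{lemma}

\begin{proof}
Put $r=|\mu^\bullet|$, $s=|\mu^\circ|$ and $U=V^{r,s}$. Choose an idempotent $e\in\End(U)$ with image $V(\mu)$, and view $\phi$ as a morphism $Z\otimes U\to U$ with $\phi=e\phi(1\otimes e)$. The part of $\Res U$ of height $|\mu|$ is $U^{\tp}=A^{\otimes r}\otimes B^{*\otimes s}$. By hypothesis the component $\Res Z\otimes U^{\tp}\to U^{\tp}$ of $\Res\phi$ is zero.

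Expand $\phi=\sum c_DD$ in diagrams. If a strand of $D$ has both ends in the same copy of $U$, then $eD(1\otimes e)=0$, because $V(\mu)$ does not occur in $V^{r-1,s-1}$. It is therefore enough to show that $c_D=0$ for every other diagram $D$.

Label the strands of such a $D$ by distinct outer indices. Take the label from $\{1,\dots,n\}$ if the strand ends on a letter $V$ of either copy of $U$, and from $\{\bar1,\dots,\bar n\}$ if it ends on a letter $V^*$ of either copy. These demands do not conflict, since a strand joining the two copies has equal letters at its ends. There are enough labels, since $D$ has $|\mu|+k$ strands.

Replace each letter $V$ or $V^*$ by $V_i$ or $V_i^*$, where $i$ labels its strand. This selects a summand $\one$ of $\Res Z\otimes U^{\tp}$ and a summand $\one$ of $U^{\tp}$. The matrix coefficient of a diagram $D'$ between them is $1$ if every strand of $D'$ joins equally labelled letters, and $0$ otherwise. Each label sits on exactly two letters, so only $D'=D$ contributes. Thus $c_D$ is the matrix coefficient of $\Res\phi$, which is zero.
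\end{proof}

\section{Yangians in integer rank}

\subsection{The Yangian $Y(\fgl_N)$.}

The algebra $Y(\fgl_N)$ is generated by the coefficients of series $t_{ij}(u)=\delta_{ij}+\sum_{k\ge1}t^{(k)}_{ij}u^{-k}$, $1\le i,j\le N$, with the relations
\begin{equation}\label{rel}
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\end{equation}

\begin{lemma}\label{comm}
Suppose a subspace of a $Y(\fgl_N)$-module is killed by all $t_{ij}(u)$ with $i<j$ and preserved by all $t_{ii}(u)$. Then the coefficients of the series $t_{ii}(u)$ all commute on it.
\end{lemma}

\begin{proof}
For $i<j$ we have $(u-v)[t_{ii}(u),t_{jj}(v)]=t_{ji}(u)t_{ij}(v)-t_{ji}(v)t_{ij}(u)$, which kills the subspace. For $i=j$ the relation reads $(u-v-1)[t_{ii}(u),t_{ii}(v)]=0$.
\end{proof}

\subsection{Finite-dimensional representations of $Y(\fgl_2)$.}

\begin{thm}[\cite{Ta}, \cite{Dr}; Thm.~3.3.3 in \cite{Mo}]\label{ranktwo}
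Let $\xi$ be a nonzero vector in a finite-dimensional complex $Y(\fgl_2)$-module. Suppose that $t_{12}(u)\xi=0$ and $t_{ii}(u)\xi=\lambda_i(u)\xi$ for scalar series $\lambda_1(u),\lambda_2(u)$. Then there is a unique monic polynomial $P$ with $\lambda_1(u)/\lambda_2(u)=P(u+1)/P(u)$.
\end{thm}

In \cite{Mo} this is stated for irreducible modules. The form above follows by taking the irreducible quotient of the submodule generated by $\xi$.

\section{Yangians in complex rank}

\subsection{Yangians $Y(\fgl_t)$ and $Y(\fsl_t)$.}

We take the definitions from \cite{Et} and \cite{Ka}. Put $\rho(x)=x+\sigma$.

\begin{defn}
$Y=Y(\fgl_t)$ is the ind-algebra in $\Rep(GL_t)$ generated by morphisms $T^{(k)}:V\otimes V^*\to Y$, $k\ge1$, subject to
\begin{equation}\label{rtt}
\rho(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,\rho(u-v).
\end{equation}
Here $T(u)=1+\sum_kT^{(k)}u^{-k}$ is viewed as a series over the algebra $\Hom(V,V\otimes Y)$, and subscripts refer to the factors of $V\otimes V$.

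For $f\in1+u^{-1}\C[[u^{-1}]]$, let $R_f$ be the automorphism $T(u)\mapsto f(u)T(u)$. The subalgebra fixed by all $R_f$ is $Y(\fsl_t)$.
\end{defn}

A $Y$-module is thus an object $M$ with a series $T(u)\in1+u^{-1}\End(V\otimes M)[[u^{-1}]]$ satisfying \eqref{rtt}. Its \emph{twist} by $f$ is its pullback along $R_f$. Note that the traceless part $T^{(1)}-t^{-1}\tr T^{(1)}$ is fixed by all $R_f$.

\begin{defn}
$\Rep_0(Y(\fgl_t))$ is the category of $Y$-modules $M$ of finite length in $\Rep(GL_t)$ on which $T^{(1)}$ acts as $\Omega_M$. The category $\Rep_0(Y(\fsl_t))$ consists of the $Y(\fsl_t)$-modules $M$ of finite length in $\Rep(GL_t)$ on which $T^{(1)}-t^{-1}\tr T^{(1)}$ acts as $\Omega_M-t^{-1}\tr\Omega_M$.
\end{defn}

We compare the two algebras by means of the quantum contraction (Section 5 of \cite{MNO}).

\begin{lemma}\label{central}
The coefficients of $z(u)=t^{-1}\tr\bigl(T(u+t)^{-1}T(u)\bigr)$ are central in $Y$.
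\end{lemma}

\begin{proof}
Put $v=u+t$ and $K=T(v)^{-1}T(u)$. For a new variable $w$ put $a=w-v$ and $b=u-w$, so that $a+b=-t$. Relation \eqref{rtt} and its conjugate by $\sigma$ give
\begin{gather*}
\rho(b)T_1(u)T_2(w)=T_2(w)T_1(u)\rho(b),\\
T_1(v)^{-1}\rho(a)T_2(w)=T_2(w)\rho(a)T_1(v)^{-1}.
\end{gather*}
Hence
\[
T_1(v)^{-1}\rho(a)\rho(b)T_1(u)\,T_2(w)=T_2(w)\,\rho(a)K_1\rho(b).
\]
Take the trace over the first factor. On the left, $\rho(a)\rho(b)=ab+1-t\sigma$. On the right, $\tr_1(\sigma K_1)=\tr_1(K_1\sigma)=K$ and $\tr_1(\sigma K_1\sigma)=tK$, and these three terms cancel because $a+b+t=0$. Writing $K'(u)=\tr_1\bigl(T_1(v)^{-1}\sigma T_1(u)\bigr)$ and dividing by $t$, we obtain
\[
ab\,[T(w),z(u)]=\bigl(z(u)-K'(u)\bigr)T(w).
\]
The powers of $u$ and $w$ in this identity are bounded above, so we may put $w=u$. This gives $z(u)=K'(u)$. The right side therefore vanishes identically, and cancelling the nonzero polynomial $ab$ yields $[T(w),z(u)]=0$.
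\end{proof}

\begin{prop}\label{slgl}
Restriction to $Y(\fsl_t)$ maps the irreducible objects of $\Rep_0(Y(\fgl_t))$ onto the irreducible objects of $\Rep_0(Y(\fsl_t))$. Two of them have isomorphic restrictions if and only if they differ by a twist by some $f\in1+u^{-2}\C[[u^{-1}]]$.
\end{prop}

\begin{proof}
We have $z(u)=1+u^{-2}\tr T^{(1)}+\cdots$. There is a unique series $d(u)=1+\sum_kd_ku^{-k}$ with central coefficients such that
\[
d(u)=z(u)\,d(u+t),
\]
since the coefficient of $u^{-k-1}$ expresses $kt\,d_k$ through $z(u)$ and $d_1,\dots,d_{k-1}$. In particular $d_1=t^{-1}\tr T^{(1)}$. As $R_f$ multiplies $z(u)$ by $f(u)/f(u+t)$, uniqueness gives $R_f(d(u))=f(u)d(u)$. So
\[
\pi:T(u)\mapsto d(u)^{-1}T(u)
\]
defines an algebra homomorphism $Y\to Y(\fsl_t)$.

We claim that $\pi$ is the identity on $Y(\fsl_t)$. Both $R_f$ and $\pi$ are specializations of the homomorphism $Y\to Y\otimes\C[f_1,f_2,\dots]$, $T(u)\mapsto f(u)T(u)$, in which the coefficients $f_k$ of $f$ are indeterminates. Composing it with the inclusion $y$ of a finite-length subobject of $Y(\fsl_t)$ gives a polynomial in the $f_k$. This polynomial takes the value $y$ at every complex point, so it is constant. Substituting $f=d^{-1}$ gives $\pi y=y$.

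On an irreducible $Y$-module of finite length, $d(u)$ is a scalar series by Schur's lemma. Since $T(u)=d(u)\,\pi(T(u))$, the module stays irreducible over $Y(\fsl_t)$, and its restriction determines it up to a twist. Twisting does not change the restriction, and it preserves the condition $T^{(1)}=\Omega_M$ exactly when $f_1=0$.

Conversely, let $M\in\Rep_0(Y(\fsl_t))$ be irreducible, and let $Y$ act on it through $\pi$. This extends the given action, and $T^{(1)}$ acts as $\Omega_M-t^{-1}\tr\Omega_M$. By naturality $\tr\Omega_{V\otimes M}=1+1\otimes\tr\Omega_M$ commutes with $T(u)$. So $\tr\Omega_M$ is a module endomorphism, hence a scalar $c$. The twist of $M$ by $1+ct^{-1}u^{-1}$ lies in $\Rep_0(Y(\fgl_t))$.
\end{proof}

\subsection{Highest weights.}

From now on a \emph{module} is an object of $\Rep_0(Y(\fgl_t))$. Let $M$ be a nonzero module of top type $\mu$, and let $n\ge|\mu|$. After restriction, $T(u)$ breaks into blocks
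\[
t_{ij}(u):V_i\otimes\Res M\to V_j\otimes\Res M .
\]
The block $t_{ij}^{(k)}$ is the action of the summand $V_i\otimes V_j^*$ of the generator $T^{(k)}$. It shifts the weights of $\Res M$ by $\varepsilon_i-\varepsilon_j$. Rewrite \eqref{rtt} as
\begin{equation}\label{rtt2}
(u-v)[T_1(u),T_2(v)]=T_2(v)T_1(u)\sigma-\sigma T_1(u)T_2(v).
\end{equation}
For outer indices, the block $V_k\otimes V_i\to V_l\otimes V_j$ of \eqref{rtt2}, with $u$ and $v$ interchanged, is \eqref{rel}. So the outer blocks give an action of $Y(\fgl_{2n})$ on
\[
F(M)=\Hom_{\Rep(GL_{t-2n})}(\one,\Res M).
\]
Here the grading is ignored. Thus $F(M)$ is a finite-dimensional vector space containing $M_\mu$.

Since $\mu$ is the largest weight, the blocks $t_{ij}(u)$ with $i<j$ kill $M_\mu$. Since $\End(V_i)=\C$ for every index $i$, including $m$, the block $t_{ii}(u)$ acts on $V_i\otimes M_\mu$ as $1\otimes h_i(u)$. By \eqref{topspace}, $h_i(u)$ is a series of operators on $\Hom(V(\mu),M)$.

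\begin{lemma}\label{stable}
\textbf{a)} The series $h_i(u)$ do not depend on $n$, and $h_i=h_{\bar i}=h_m$ for all integers $i>|\mu|$.

\textbf{b)} The coefficients of all these series commute.
\end{lemma}

\begin{proof}
\textbf{a)} By Proposition \ref{deligne}(c), $\Res_{n+1}$ is $\Res_n$ followed by the tensor functor that splits $V_m$ into $V_{n+1}$, a new middle object, and $V_{\overline{n+1}}$. This functor leaves the vector space $M_\mu$ and the old outer blocks unchanged. It turns $1_{V_m}\otimes h_m(u)$ into three diagonal blocks, each given by $h_m(u)$.

\textbf{b)} Take $n>|\mu|$, so that $h_m=h_n$, and apply Lemma \ref{comm} to $M_\mu\subset F(M)$.
\end{proof}

\begin{defn}
A \emph{highest vector} of $M$ is a nonzero $\xi\in M_\mu$ with $h_i(u)\xi=\lambda_i(u)\xi$ for all indices $i$, where the $\lambda_i(u)$ are scalar series. We record its \emph{weight} as
\[
\lambda_i^\bullet(u)=\lambda_i(u),\qquad \lambda_i^\circ(-u)=\lambda_{\bar i}(u)\quad(i\ge1),\qquad \lambda^m(u)=\lambda_m(u).
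\]
\end{defn}

By Lemma \ref{stable} a highest vector exists, and the notion is independent of $n$. Because $T^{(1)}=\Omega_M$, the coefficients of $u^{-1}$ in $\lambda^\bullet_i(u)$ and $\lambda_i^\circ(u)$ are $\mu_i^\bullet$ and $\mu_i^\circ$. So the weight determines $\mu$, and $\lambda^m(u)\in1+u^{-2}\C[[u^{-1}]]$.

\begin{lemma}\label{triang}
If $\xi$ is a highest vector, then $N=\Res(Y)\,\xi\subset\Res M$ satisfies $N_\mu=\C\xi$.
\end{lemma}

\begin{proof}
Filter $Y$ by giving $T^{(k)}$ degree $k$, and put $T^{(0)}=1$. By \eqref{rtt2}, the difference $[T_1^{(k+1)},T_2^{(l)}]-[T_1^{(k)},T_2^{(l+1)}]$ has degree at most $k+l$. By induction on $k$, the commutator $[T_1^{(k)},T_2^{(l)}]$ has degree less than $k+l$. So the factors of a monomial in the generators may be permuted modulo terms of lower degree.

By induction on the degree, $\Res Y$ is therefore the sum of the images of ordered products of blocks $t^{(k)}_{ij}$: those with $i>j$ on the left, those with $i=j$ in the middle, and those with $i<j$ on the right. The right-hand blocks kill $\xi$, the middle ones preserve $\C\xi$, and the left-hand ones strictly lower the weight.
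\end{proof}

\begin{prop}\label{once}
Let $\xi$ be a highest vector of $M$, and let $X\subset M$ be the copy of $V(\mu)$ corresponding to it under \eqref{topspace}. Then $V(\mu)$ occurs exactly once in the submodule $YX$ generated by $X$.
\end{prop}

\begin{proof}
By semisimplicity it suffices to show that a morphism $q:M\to V(\mu)$ in $\Rep(GL_t)$ that kills $X$ also kills $YX$. The object $YX$ is the sum of the images of the morphisms $y:Z\otimes X\to M$, $Z=(V\otimes V^*)^{\otimes k}$, given by monomials in the generators. Fix such a $y$, choose $n\ge|\mu|+k$, and let $N$ be as in Lemma \ref{triang}.

Since $\fl$ acts through $T^{(1)}$, the graded subobjects $N\subset\Res M$ and $q(N)\subset\Res V(\mu)$ are $\fl$-stable. We now use twice the irreducibility in Lemma \ref{top}. First, $N$ contains $\xi$, so it contains $X^{\tp}$. Second, $q(N)_\mu=\C q(\xi)=0$, so $q(N)$ has no component in $V(\mu)^{\tp}$.

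By the first fact, $y$ maps $\Res Z\otimes X^{\tp}$ into $N$. By the second, $q\circ y$ satisfies the hypothesis of Lemma \ref{detect}. Hence $q\circ y=0$.
\end{proof}

\begin{cor}\label{unique}
An irreducible module has a unique highest vector up to a scalar. The weight of this vector, called the \emph{highest weight}, determines the module up to isomorphism.
\end{cor}

\begin{proof}
If $M$ is irreducible then $M=YX$, so $\dim M_\mu=1$. Suppose irreducible modules $M,M'$ have highest vectors $\xi,\xi'$ of the same weight. Then their top types agree, and $\xi+\xi'$ is a highest vector of $M\oplus M'$. Proposition \ref{once} gives a submodule $Q\subset M\oplus M'$ in which $V(\mu)$ occurs only once, so $Q$ is proper. Both projections of $Q$ are nonzero, hence surjective. Being proper, $Q$ then contains neither $M$ nor $M'$, so both projections are injective as well. Thus $M\simeq Q\simeq M'$.
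\end{proof}

The highest weight of an irreducible object of $\Rep_0(Y(\fsl_t))$ is defined as that of any extension provided by Proposition \ref{slgl}. It is determined up to multiplying all the $\lambda_i(u)$ by one series.

\subsection{Finite-length representations of $Y(\fgl_t)$ and $Y(\fsl_t)$.}

The tensor product of modules $M,M'$ is a module with $T(u)=T^M(u)T^{M'}(u)$. For a bipartition $\eta$ and $c\in\C$, the \emph{evaluation module} $L(\eta,c)$ is the object $V(\eta)$ with
\[
T(u)=1+\frac{\Omega}{u+c}.
\]
For this series, \eqref{rtt} reduces to $[\sigma+\Omega_1,\Omega_2]=0$, which is an instance of the naturality of $\Omega$.

\begin{lemma}\label{product}
The module $L=L(\eta_1,c_1)\otimes\dots\otimes L(\eta_k,c_k)$ has top type $\mu=\sum_j\eta_j$, with multiplicity one. The composition factor containing $V(\mu)$ has $\lambda^m(u)=1$ and
\begin{equation}\label{weights}
\lambda_i^\bullet(u)=\prod_j\frac{u+c_j+(\eta_j^\bullet)_i}{u+c_j},\qquad
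\lambda_i^\circ(-u)=\prod_j\frac{u+c_j-(\eta_j^\circ)_i}{u+c_j}.
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ large. By Lemma \ref{top}, the largest weight of $\Res L$ is $\mu$, and $L_\mu$ is the tensor product of the lines $V(\eta_j)_{\eta_j}$. On $M\otimes M'$ the block $t_{ii}$ is $\sum_lt^M_{li}t^{M'}_{il}$. A term with $l\ne i$ raises the weight of one factor, so it kills a product of highest vectors. Weights of highest vectors therefore multiply. Finally, on $L(\eta_j,c_j)$ we have $t_{ii}(u)=1+E_{ii}/(u+c_j)$ for outer $i$, and $\lambda^m=\lambda_n$ by Lemma \ref{stable}.
\end{proof}

We can now prove the classification, which is Theorem 4.2.10 of \cite{Ka}.

\begin{thm}\label{main}
Let $t\in\C\setminus\Z$. For each irreducible $M\in\Rep_0(Y(\fsl_t))$ there are unique monic polynomials $P_i^\bullet,P_i^\circ\in\C[u]$, $i\ge1$, such that the highest weight of $M$ satisfies
\begin{equation}\label{drinfeld}
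\frac{\lambda_i^\bullet(u)}{\lambda_{i+1}^\bullet(u)}=\frac{P_i^\bullet(u+1)}{P_i^\bullet(u)},\qquad
\frac{\lambda_{i+1}^\circ(-u)}{\lambda_i^\circ(-u)}=\frac{P_i^\circ(u+1)}{P_i^\circ(u)}.
\end{equation}
All but finitely many of them equal $1$. The map $M\mapsto P=(P_i^\bullet,P_i^\circ)_{i\ge1}$ is a bijection from isomorphism classes of irreducible objects to pairs of sequences of monic polynomials with this finiteness property. Every irreducible object is a subquotient of a tensor product of evaluation modules.
\end{thm}

\begin{proof}
By Proposition \ref{slgl}, $M$ extends to an irreducible module over $Y(\fgl_t)$. Twisting by $\lambda^m(u)^{-1}\in1+u^{-2}\C[[u^{-1}]]$, we choose the extension with $\lambda^m(u)=1$. Let $\mu$ be its top type and $\xi$ its highest vector.

\emph{The polynomials exist.} Fix $i$ and take $n>\max(i,|\mu|)$. The blocks with indices in $\{i,i+1\}$ make $F(M)$ a finite-dimensional $Y(\fgl_2)$-module, and so do those with indices in $\{\overline{i+1},\bar i\}$. Theorem \ref{ranktwo}, applied to $\xi$ in these two modules, gives unique $P_i^\bullet$ and $P_i^\circ$ satisfying \eqref{drinfeld}. For $i>|\mu|$ both equal $1$, by Lemma \ref{stable}(a).

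\emph{The map is injective.} With our normalization, $\lambda_i^\bullet=\lambda_i^\circ=1$ for large $i$. By descending induction, \eqref{drinfeld} recovers the whole highest weight from $P$. Corollary \ref{unique} then recovers $M$.

\emph{The map is surjective.} Given $P$, take one factor $L((1^i,\emptyset),c)$ for each linear factor $u+c$ of each $P_i^\bullet$. Take one factor $L((\emptyset,1^i),c+1)$ for each linear factor $u+c$ of each $P_i^\circ$. Here $1^i$ is the column with $i$ boxes. By \eqref{weights}, each factor contributes $(u+c+1)/(u+c)$ to the corresponding ratio in \eqref{drinfeld}, and $1$ to all the other ratios. So Lemma \ref{product} gives a composition factor of their tensor product with polynomials $P$. It is irreducible over $Y(\fsl_t)$ by Proposition \ref{slgl}. Together with injectivity, this also proves the last assertion.
\end{proof}

\begin{cor}\label{maingl}
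The map $M\mapsto(P,\lambda^m)$ is a bijection from isomorphism classes of irreducible objects of $\Rep_0(Y(\fgl_t))$ to pairs $(P,f)$, where $P$ is as in Theorem \ref{main} and $f\in1+u^{-2}\C[[u^{-1}]]$.
\end{cor}

\begin{proof}
Twisting by $f$ fixes $P$ and multiplies $\lambda^m$ by $f$. Now combine Theorem \ref{main} with Proposition \ref{slgl}.
\end{proof}

\begin{rem}
Our highest weight agrees with that of Definition 4.2.8 in \cite{Ka}. There $M$ is first realized in a tensor product of modules $L(\eta_j+c_j)$ with $\sum_j\eta_j=\mu$, and its highest weight is defined by a product formula, up to a common factor. The module $L(\eta+c)$ of \cite{Ka} is the twist of $L(\eta,c)$ by $1+cu^{-1}$. Multiplying the weight in Lemma \ref{product} by $\prod_j(1+c_ju^{-1})$ gives exactly that formula. So Theorem \ref{main} attaches to each module the same Drinfeld polynomials as \cite{Ka} does.
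\end{rem}

\end{document}
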